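# A short proof of the hyperbolicity of complements of very generic plane curves of degree at least 15

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of El Goul's theorem that a very generic plane curve of degree $d\ge 15$ has a hyperbolically embedded complement. We study entire solutions of $F(f)=1$, where $F$ is an equation of the curve. An Euler characteristic count on $\mathbb P^2$, together with a specialisation to $d$ lines, shows that a Zariski dense solution of order at most two satisfies a first order differential equation. This is impossible by the positivity of the normal bundle of a foliation along an entire leaf. We prove that positivity by one argument on real flows, which applies to all reduced singularities at once.

## 0. Introduction

Kobayashi [Ko70] asked whether a generic hypersurface of large degree in projective space has a hyperbolic complement. For plane curves, Siu and Yeung [SY96] showed that it does when the degree is very large. Demailly and El Goul [DEG00] reached degree 21 by combining 2-jet differentials with McQuillan's theorem on entire leaves of foliations [Mc98]. El Goul [EG03] developed logarithmic versions of both tools and obtained the following result.

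**Main Theorem.** *Let $d\ge 15$. For every curve $C\subset\mathbb P^2$ of degree $d$ outside a countable union of proper algebraic subsets of the parameter space, $\mathbb P^2\setminus C$ is Kobayashi hyperbolic and hyperbolically embedded in $\mathbb P^2$.*

Later work lowered the degree by adding further tools. Rousseau [Ro09] obtained $d\ge14$ with slanted vector fields. Hou, Huynh, Merker and Xie [HHMX26] obtained $d\ge 12$ with computer calculations. Both proofs rest on McQuillan's theory. A recent preprint of Guo, Hou and Xie [GHX26] reaches general curves of degree $d\geq5$, through a long study of foliations on varieties of arbitrary dimension. Its introduction surveys other recent results.

Our aim is to simplify the proof, not to improve the bound. We keep the two steps of [DEG00] and [EG03]: find a first order equation, then rule it out. Both steps are proved here in full.

For the first step we describe 2-jet differentials by one gluing formula. Its denominators are the partial derivatives of $F$, in the spirit of [SY96]. The numerical criterion of [DEG00] and [EG03] then follows from the cohomology of line bundles on $\mathbb P^2$. This removes the jet towers, the semistability coming from Kähler–Einstein metrics, and Bogomolov's vanishing theorem. We borrow the discriminant argument of [DEG00]. The one case it leaves open is settled by looking at the nodes of a union of lines, which replaces both Nadel's connections and slanted vector fields.

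For the second step, an explicit 1-form reduces the problem to Theorem 2.3.1 below. The refined tautological inequality, with its infinite sequence of blow-ups, is not needed, nor is any analysis of the foliation along $C$. Theorem 2.3.1 is due to McQuillan [Mc98] and Brunella [Br99], and we follow Brunella in localising it at the singular points and in handling invariant curves. His local analysis distinguishes the types of singularities and uses their holonomy. We replace it by Lemma 2.2.1, which uses only the linear part. To our knowledge, the proof of that lemma and the specialisation to lines are new. A much more elaborate comparison of nearby orbits near singular points appears in [GHX26].

Beyond basic algebraic geometry and complex analysis, we quote four classical results: Brody's lemma, the lemma on the logarithmic derivative, Seidenberg's reduction theorem and Siu's decomposition of currents. Each is stated where it is used.

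Section 1 produces the first order equation, and Section 2 treats entire leaves. Section 3 excludes algebraic curves and concludes.

## 1. Jet differentials on the surface $F=1$

### 1.1. Background material

Let $F\in\mathbb C[x]=\mathbb C[x_0,x_1,x_2]$ be a form of degree $d\ge5$ defining a smooth curve $C$. Write $F_i$ and $F_{ij}$ for its partial derivatives, with indices taken modulo 3. Put
$$S=\{F=1\}\subset\mathbb C^3,\qquad H(x,p)=\sum F_{ij}(x)p_ip_j .$$
There is $c>0$ such that $\|\nabla F(x)\|\ge c\|x\|^{d-1}$ on $\mathbb C^3$ and $\|x\|\ge c$ on $S$. Dot and cross products on $\mathbb C^3$ are complex bilinear.

Throughout this section, $f:\mathbb C\to S$ is a holomorphic map whose projection $[f]$ to $\mathbb P^2$ is Zariski dense, and which satisfies
$$T_f(r):=\frac1{2\pi}\int_0^{2\pi}\log\|f(re^{i\vartheta})\|\,\mathrm d\vartheta=O(r^2).$$
The components of $f$ have finite order and are not all polynomials, so $\log r=o(T_f(r))$.

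The lemma on the logarithmic derivative [Ha64] states that, for a nonzero meromorphic function $u$ of finite order, the mean of $\log^+|u^{(k)}/u|$ on $|z|=r$ is $O(\log r)$. Hence
$$\frac1{2\pi}\int_0^{2\pi}\log\Lambda(re^{i\vartheta})\,\mathrm d\vartheta=O(\log r),\qquad \Lambda:=1+\frac{\|f'\|+\|f''\|}{\|f\|}.\tag{1}$$

Differentiating $F(f)=1$ gives $\nabla F(f)\cdot f'=0$ and $\nabla F(f)\cdot f''=-H(f,f')$. Therefore
$$\nabla F(f)\times(f'\times f'')=-H(f,f')\,f'.$$
In other words, the quantities
$$x=f,\qquad p=f',\qquad W_i=(f'\times f'')_i/F_i(f)\tag{2}$$
satisfy the relations
$$\nabla F\cdot p=0,\qquad W_{i+1}-W_{i+2}=\frac{H\,p_i}{F_{i+1}F_{i+2}}.\tag{3}$$

We now take (3) as a definition. Let $R=\mathbb C[x,p]/(\nabla F\cdot p)$, which is a domain, and let $K$ be its field of fractions. In the polynomial ring $K[W]$, put $W_0=W$ and define $W_1,W_2$ by (3). This is consistent, because the three right hand sides add up to zero in $K$. Set
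$$R_i=R[1/F_i]=\mathbb C[x][1/F_i][p_{i+1},p_{i+2}],\qquad \mathcal A_i=R_i[W_i].$$
The rings $\mathcal A_i$ are factorial, and $\mathcal A_i[1/F_j]=\mathcal A_j[1/F_i]$. They carry two gradings compatible with (3):

| | $x_i$ | $p_i$ | $W_i$ |
|---|---|---|---|
| degree | $1$ | $1$ | $3-d$ |
| weight | $0$ | $1$ | $3$ |

The word *homogeneous* will refer to both gradings.

The affine open sets $U_i=\{F_i\neq0\}$ cover $\mathbb P^2$. The weight $m$ part of $\mathcal A_i$ is a free graded module of finite rank over $\mathbb C[x][1/F_i]$, and these modules glue to a vector bundle $E_m$ on $\mathbb P^2$. The sections of $E_m(k)$ over $U_i$ are the elements of $\mathcal A_i$ of weight $m$ and degree $k$.

In the same way, the weight $n$ parts of the $R_i$ define the symmetric power $S^nV$ of a rank two bundle $V$. Multiplication by $\nabla F\cdot p$ gives an exact sequence
$$0\to\mathcal O(k-n+1-d)^{\oplus\binom{n+1}2}\to\mathcal O(k-n)^{\oplus\binom{n+2}2}\to S^nV(k)\to0.\tag{4}$$
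The powers of $W$ filter $E_m(k)$, with quotients
$$S^{m-3j}V\big(k+j(d-3)\big),\qquad 0\le j\le m/3.\tag{5}$$

### 1.2. Counting 2-jet differentials

**1.2.1. Lemma.**

(a) *Every global section of $S^nV(k)$ is represented by a polynomial of degree $n$ in $p$ and $k-n$ in $x$. In particular, it is zero if $k<n$.*

(b) *$H^2(\mathbb P^2,E_m(-1))=0$.*

(c) *For fixed $t\in\mathbb Z$ and $m\to\infty$,*
$$\chi(E_m(-1))=\alpha m^4+O(m^3),\qquad \chi(E_m(t-1))-\chi(E_m(-1))=\beta t\,m^3+O(m^2),$$
*where $\alpha=(4d^2-51d+90)/648$ and $\beta=2(d-3)/27$.*

*Proof.* Part (a) follows from (4), since line bundles on $\mathbb P^2$ have no $H^1$.

By (4), $\det V=\mathcal O(d-3)$, so $V^*=V(3-d)$. Thus $H^2(S^nV(k))$ is dual to $H^0\big(S^nV(-n(d-3)-k-3)\big)$, which vanishes for $k\ge-1$ by (a). Now (5) gives (b).

By (4) again, $\chi(S^nV(k))$ is a cubic polynomial in $(n,k)$ with leading form
$$q(n,k)=\tfrac12\,n\,(k-n)\big(k+(d-2)n\big).$$
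Summing over (5) gives (c), with
$$\alpha=\int_0^{1/3}q\big(1-3u,(d-3)u\big)\,\mathrm du=\frac{(d-3)^2}{162}-\frac{d-2}{24},$$
$$\beta=\int_0^{1/3}\frac{\partial q}{\partial k}\big(1-3u,(d-3)u\big)\,\mathrm du=\frac{2(d-3)}{27}.\qquad\square$$

### 1.3. A bound on the twist

We call $F$ *generic* if $C$ is smooth and the following holds for some $p\in\mathbb C^3$.

**(G)** *If $A,B_0,B_1,B_2\in\mathbb C[x]$ are forms with $\deg A=d-4$ and $\deg B_i=d-5$, and if $A\,H(x,p)+B\cdot\nabla F=0$, then $A=0$ and $B=0$.*

Condition (G) says that a certain matrix has a nonzero maximal minor. The entries of this matrix are integer polynomials in $p$ and the coefficients of $F$. So (G) is Zariski open in $(F,p)$, and for generic $F$ it holds for general $p$.

**1.3.1. Lemma.** *The generic forms make up a nonempty Zariski open set defined over $\mathbb Q$.*

*Proof.* It suffices to verify (G) for one pair $(F,p)$, where $F$ may be singular. Take $F=\ell_1\cdots\ell_d$, a union of $d$ lines with no three concurrent, and take $p$ on none of the lines. Each line carries $d-1$ nodes. A form of degree $d-4$ that vanishes at all the nodes therefore vanishes on all the lines, and is zero.

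At a node, $\nabla F=0$ and $H(x,p)\ne0$. Hence $A$ vanishes at the nodes, and $A=0$.

Now $B\cdot\nabla F=0$, so $\ell_s(B)$ vanishes on the line $\ell_s=0$ for each $s$. Thus $x\times B$ vanishes at the nodes, and $x\times B=0$. Writing $B=bx$, we get $0=B\cdot\nabla F=d\,bF$, so $B=0$. $\square$

**1.3.2. Lemma.** *Let $F$ be generic and $t>0$. If $\omega\in H^0(E_m(-t))$ is an irreducible polynomial of $K[W]$, then $t/m\le(d-6)/6$.*

*Proof.* Let $l$ be the degree of $\omega$ in $W$, so that $1\le l\le m/3$.

Suppose first that $l\ge2$. The discriminant of $\omega$ is nonzero. It is unchanged by translations of $W$, so it belongs to all three rings $R_i$. Each of its terms is a product of $2l-2$ coefficients of $\omega$ whose indices add up to $l(l-1)$. It is therefore a global section of $S^nV(k)$, with
$$n=(l-1)(2m-3l),\qquad k=(l-1)\big((d-3)l-2t\big).$$
Lemma 1.2.1(a) gives $k\ge n$. Hence $2(t+m)\le dl\le dm/3$, as required.

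It remains to show that $l=1$ is impossible. In that case $\omega=aW_i+b_i$, with $a,b_i\in R_i$ and $a\neq0$ independent of $i$. By Lemma 1.2.1(a), $a$ is represented by a polynomial $a(x,p)$ whose degree in $x$ is $d-t-m\le d-4$.

Lift each $b_i$ to $\mathbb C[x,p][1/F_i]$. By (3),
$$\frac{aHp_i}{F_{i+1}F_{i+2}}+b_{i+1}-b_{i+2}=(\nabla F\cdot p)\,c_i,\qquad c_i\in\mathbb C[x,p]\Big[\frac1{F_{i+1}F_{i+2}}\Big].$$
Adding the three equations and cancelling $\nabla F\cdot p$ gives
$$\frac{aH}{F_0F_1F_2}=c_0+c_1+c_2 .$$
The forms $F_i$ have no common zero in $\mathbb P^2$, so $\mathbb C[x,p]$ is a free module over the polynomial ring $\mathbb C[F_0,F_1,F_2]$. In a basis of this module, the coordinates of $c_i$ are Laurent polynomials with no negative power of $F_i$. None of them contains the monomial $(F_0F_1F_2)^{-1}$. So the coordinates of $aH$ have no constant term, which means that $aH\in(F_0,F_1,F_2)$.

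Give $p$ a general value, and multiply by a power of $x_0$ to raise the degree of $a$ to $d-4$. The resulting relation contradicts (G). $\square$

### 1.4. Existence of a first order equation

**1.4.1. Theorem.** *Let $F$ be generic of degree $d\ge15$, and let $f$ be as in 1.1. Then $P(f,f')\equiv0$ for some nonzero homogeneous $P\in R$.*

*Proof.* Substitution (2) maps $\mathcal A_i$ to the field of meromorphic functions on $\mathbb C$. The homogeneous elements of the kernel generate a prime ideal $I_i$. These ideals agree on overlaps, so the weight $m$ parts of the rings $\mathcal A_i/I_i$ define a coherent quotient $Q_m$ of $E_m$. We first show that
$$\chi(Q_m(-1))\le0\quad\text{for all }m.\tag{6}$$

A global section of $Q_m(-1)$ is represented on the affine set $U_i$ by some $P_i\in\mathcal A_i$ of weight $m$ and degree $-1$. Under (2), the three $P_i$ give the same function $h$. This function is entire, because the $F_i(f)$ have no common zero.

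At each point, choose $i$ with $|F_i(f)|$ maximal. Then $|F_i(f)|$ is comparable to $\|f\|^{d-1}$, and homogeneity gives
$$|h|\le \mathrm{const}\cdot\|f\|^{-1}\Lambda^m.$$
By (1), the mean of $\log|h|$ on $|z|=r$ is at most $-T_f(r)+O(\log r)$, which tends to $-\infty$. So $h\equiv0$, and $P_i\in I_i$. This proves that $H^0(Q_m(-1))=0$. Also $H^2(Q_m(-1))=0$, since it is a quotient of $H^2(E_m(-1))$. Inequality (6) follows.

Now suppose that the theorem fails, so that $I_i\cap R_i=0$. Then $I_i$ comes from a prime ideal of the localisation $K[W]$ of $\mathcal A_i$, and has height at most one. It is nonzero by (6), since $\alpha>0$. As $\mathcal A_i$ is factorial, $I_i$ is generated by one homogeneous element, which is irreducible in $K[W]$.

Let $m_0$ be the weight of these generators. They span an invertible subsheaf of $E_{m_0}$, isomorphic to $\mathcal O(t)$ for some $t\in\mathbb Z$. Thus a single section $\omega\in H^0(E_{m_0}(-t))$ generates all three ideals, and we have exact sequences
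$$0\to E_{m-m_0}(t-1)\xrightarrow{\ \omega\ }E_m(-1)\to Q_m(-1)\to0 .$$
By (6) and Lemma 1.2.1(c),
$$\chi(E_m(-1))-\chi(E_{m-m_0}(-1))\le\beta t\,m^3+O(m^2).$$
Sum this over $m=m_0,2m_0,\dots,Nm_0$ and let $N\to\infty$. We obtain $4\alpha m_0\le\beta t$, that is,
$$\frac t{m_0}\ \ge\ \frac{4d^2-51d+90}{12(d-3)}\ =\ \frac{d-6}6+\frac{2d^2-33d+54}{12(d-3)}.$$
The last fraction is positive for $d\ge15$. This contradicts Lemma 1.3.2. $\square$

## 2. Entire leaves of foliations on surfaces

### 2.1. Singularities and currents

Let $Y$ be a smooth projective surface, $L$ a line bundle on $Y$, and $\theta$ a nonzero section of $\Omega^1_Y\otimes L$. Let $Z$ be the divisor of zeros of $\theta$. In local coordinates $(x,y)$, the form $\theta$ is the product of an equation of $Z$ and a form
$$\theta_v=\iota_v(\mathrm dx\wedge\mathrm dy),$$
where $v$ is a holomorphic vector field with isolated zeros. The fields $v$ define a foliation, whose singular points are their zeros.

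A singular point is *reduced* if the linear part of $v$ there has eigenvalues $\lambda\neq0$ and $\mu$ with $\mu/\lambda\notin\mathbb Q_{>0}$. In particular, $\lambda\neq\mu$. At most two irreducible germs of invariant curves pass through a reduced point, and they are smooth and transverse [Br00, Ch. 1]. Seidenberg's theorem [Se68] states that all singular points become reduced after finitely many blow-ups. *In this section we assume that they are reduced.*

A closed positive $(1,1)$-current $\Psi$ is *directed* if $\Psi\wedge\theta_v=0$ in every chart. By the Cauchy–Schwarz inequality, this is equivalent to $\Psi\wedge i\theta_v\wedge\bar\theta_v=0$. So every closed positive current dominated by a directed one is directed.

Away from the singular points, the value of a directed current on a 2-form depends only on the restriction of that form to the leaves. Every smooth 1-form along the leaves extends to a smooth 1-form on the regular locus. Since $\Psi$ is closed, we get
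$$\Psi(\mathrm d\eta)=0\tag{7}$$
for every smooth leafwise 1-form $\eta$ with compact support in the regular locus.

Let $g:\mathbb C\to Y$ be Zariski dense with $g^*\theta=0$, and fix a Kähler form $\kappa$. Put
$$\Phi_r(\eta)=\int_1^r\frac{\mathrm d\rho}\rho\int_{|z|<\rho}g^*\eta,\qquad T_g(r)=\Phi_r(\kappa).$$
We assume that
$$T_g(r)=O(r^2),\qquad \log r=o(T_g(r)).\tag{8}$$
The first condition provides radii $r_n\to\infty$ with $T_g(2r_n)\le5T_g(r_n)$. The area $a(r)=\int_{|z|<r}g^*\kappa$ is at most $T_g(2r)/\log2$. For a smooth 1-form $\eta$, Stokes' formula and the Cauchy–Schwarz inequality give
$$|\Phi_{r_n}(\mathrm d\eta)|\le\mathrm{const}\cdot\big(a(r_n)\log r_n\big)^{1/2}=o(T_g(r_n)).$$
A subsequence of $\Phi_{r_n}/T_g(r_n)$ therefore converges to a closed positive current $\Phi$ with $\Phi(\kappa)=1$. This is the Ahlfors current used in [Mc98]. It is directed, because $g^*\theta_v=0$.

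For a line bundle or divisor $E$, write $E\cdot\Phi=\Phi(c_1(E))$. If $E$ is effective, it does not contain $g(\mathbb C)$, and Jensen's formula gives
$$\Phi_r(c_1(E))\ge-O(1),\qquad\text{hence}\qquad E\cdot\Phi\ge0.\tag{9}$$

### 2.2. The sign of the residues

Let $o$ be a singular point, with eigenvalues $\lambda\ne0$ and $\mu$. On a punctured neighbourhood of $o$, let $\tau$ be the leafwise holomorphic 1-form with $\tau(v)=1$. A *cutoff* is a smooth function $\chi\ge0$ with small compact support that equals $1$ near $o$.

For a directed current $\Psi$ and a holomorphic germ $\gamma$ at $o$, set
$$\operatorname{Res}_o(\Psi,\gamma\tau)=\operatorname{Re}\ \frac i{2\pi}\Psi(\mathrm d\chi\wedge\gamma\tau).$$
The form $\gamma\tau$ is closed along the leaves, so by (7) this number does not depend on the cutoff.

We call $\Psi$ *diffuse* if its Lelong numbers vanish outside a countable set. Its trace measure $\sigma$ then has no atoms and satisfies $\sigma(B(z,r))=o(r^2)$ for all $z$ outside that set.

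The proof below reads the residue as the net outward flux of a measure under a real flow. This flux is nonnegative because almost no orbit is trapped near $o$.

**2.2.1. Lemma.** *If $\Psi$ is directed and diffuse, and $\gamma(o)\in\{0,\lambda,\mu,\lambda+\mu\}$, then $\operatorname{Res}_o(\Psi,\gamma\tau)\ge0$.*

*Proof.* If $\gamma(o)\ne0$, then one of $\lambda/\gamma(o)$, $\mu/\gamma(o)$ or their sum equals $1$. So $v/\gamma$ has an eigenvalue with positive real part. If $\gamma(o)=0$, the same is true of $v/(\gamma+\varepsilon\lambda)$ for every $\varepsilon>0$, and the residue of $(\gamma+\varepsilon\lambda)\tau$ is an affine function of $\varepsilon$.

It therefore suffices to treat the case where $\gamma$ is a unit and $v/\gamma$ has such an eigenvalue. Replace $v$ by $v/\gamma$, diagonalise its linear part and rename the eigenvalues. We may then assume that $\gamma=1$ and
$$v=\lambda x\,\partial_x+\mu y\,\partial_y+\text{higher order terms},\qquad\operatorname{Re}\lambda>0 .$$

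Let $\xi=v+\bar v$ be the associated real vector field, and let $\mathfrak m=\Psi\wedge i\tau\wedge\bar\tau$. On the punctured neighbourhood, $\mathfrak m$ is a locally finite positive measure, absolutely continuous with respect to $\sigma$. Along the leaves, $\mathrm d\chi\wedge\tau=-\bar v(\chi)\,\tau\wedge\bar\tau$. So, for every cutoff $\chi$,
$$-4\pi\operatorname{Res}_o(\Psi,\tau)=\int\xi(\chi)\,\mathrm d\mathfrak m.\tag{10}$$

Fix a small closed ball $B$ centred at $o$. Modify $\xi$ outside a neighbourhood of $B$ so that it has a complete flow $\psi_s$ on $\mathbb C^2$. Let
$$\Gamma=\{z:\ \psi_s(z)\in B\text{ for all }s\ge0\}$$
be the compact set of trapped points.

*Step 1: $\sigma(\Gamma)=0$.* If $\operatorname{Re}\mu>0$, then $|x|^2+|y|^2$ grows exponentially along orbits in $B$, and $\Gamma=\{o\}$.

Suppose that $\operatorname{Re}\mu\le0$. We take $B$ so small that the nonlinear part of $v$ is $\delta$-Lipschitz on it, with $4\delta\le\operatorname{Re}\lambda$. Let $(\Delta x,\Delta y)$ be the difference of two trapped orbits, and put $w=|\Delta x|^2-|\Delta y|^2$. Whenever $w>0$,
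$$\frac{\mathrm dw}{\mathrm ds}\ \ge\ 2\operatorname{Re}\lambda\,|\Delta x|^2-2\delta\big(|\Delta x|^2+|\Delta y|^2\big)\ \ge\ (\operatorname{Re}\lambda)\,w .$$
Since $w$ stays bounded, it is never positive. Thus $\Gamma$ is the graph of a 1-Lipschitz function on a subset of the $y$-plane.

As $\Psi$ is diffuse, the image of $\sigma|_\Gamma$ in the $y$-plane has density zero with respect to area at every point of a set that carries it. By the Vitali covering lemma, this image measure is zero.

*Step 2: choice of the cutoff.* Take a cutoff $\chi$ supported in $B$, and a smooth function $b\ge0$ on $\mathbb C^2$ whose zero set is $B$. Put
$$e_n=\exp\Big(-n\int_0^n b\circ\psi_s\,\mathrm ds\Big).$$
Then $0<e_n\le1$, and $e_n\to0$ outside $\Gamma$. Since $o$ is a fixed point, $e_n=1$ near $o$, so $\chi e_n$ is again a cutoff. On $B$ we have
$$\xi(e_n)=-n\,e_n\,(b\circ\psi_n-b)\le0.$$
Applying (10) to $\chi e_n$ gives
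$$-4\pi\operatorname{Res}_o(\Psi,\tau)\le\int|\xi(\chi)|\,e_n\,\mathrm d\mathfrak m .$$
The support of $\xi(\chi)$ is compact and avoids $o$. By Step 1 and dominated convergence, the right hand side tends to $0$. $\square$

### 2.3. Positivity of the normal bundle on leaves

**2.3.1. Theorem** (McQuillan, Brunella). *In the situation of 2.1, $L\cdot\Phi\ge0$.*

*Proof.* Let $D$ be the union of the irreducible invariant algebraic curves that contain a singular point. By the description of reduced points, there are finitely many such curves and $D$ has normal crossings. Put $M=L-Z-D$. By (9), it suffices to show that $M\cdot\Phi\ge0$.

*Localisation.* Let $h$ be a reduced local equation of $D$. The local forms $\zeta=\theta_v/h$ define a meromorphic section of $\Omega^1_Y\otimes M$. Since $D$ is invariant, the function
$$\gamma=\operatorname{div}v-v(h)/h$$
is holomorphic. We have $\mathrm d\zeta=\gamma\tau\wedge\zeta$, where $\tau$ is any $(1,0)$-form with $\tau(v)=1$.

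On two overlapping charts, $\zeta_a=m_{ab}\zeta_b$, where the $m_{ab}$ are the transition functions of $M$. Differentiating gives
$$\gamma_a\tau_a-\gamma_b\tau_b=\mathrm d m_{ab}/m_{ab}$$
along the leaves. Choose a Hermitian metric on $M$, with weights $u_a$ satisfying $u_a-u_b=\log|m_{ab}|^2$ and curvature $\Theta=\frac i{2\pi}\partial\bar\partial u_a$. Then
$$\eta=\frac i{2\pi}(\gamma_a\tau_a-\partial u_a)$$
is a global leafwise 1-form on the regular locus, and $\mathrm d\eta=\Theta$ along the leaves.

Let $\Psi$ be any directed current, and let $\chi$ be a sum of cutoffs with disjoint supports, one at each singular point. Apply (7) to $(1-\chi)\eta$, and apply the closedness of $\Psi$ to $\chi\,\partial u$ in the charts around the singular points. This gives
$$\Psi\big((1-\chi)\Theta\big)=\Psi(\mathrm d\chi\wedge\eta),\qquad\Psi(\chi\Theta)=\frac i{2\pi}\Psi(\mathrm d\chi\wedge\partial u).$$
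Adding these and taking real parts, we find
$$M\cdot\Psi=\sum_o\operatorname{Res}_o(\Psi,\gamma\tau).\tag{11}$$

*Signs.* Siu's theorem [Si74] gives a decomposition $\Phi=\Phi_{\rm diff}+\sum a_j[C_j]$. Here $\Phi_{\rm diff}$ is closed, positive and diffuse, the $a_j$ are positive, and the $C_j$ are at most countably many irreducible curves. Every term is directed, so the $C_j$ are invariant. We check the terms one at a time.

- If $C_j\not\subset D$, then $C_j$ avoids the singular points, and (11) gives $M\cdot C_j=0$.

- Suppose that $C_j\subset D$. Since $D$ is invariant and has normal crossings, $\zeta$ has logarithmic poles along $D$. Its Poincaré residue is a holomorphic section of $M$ on the normalisation of $C_j$. This section is not identically zero, because $v$ has isolated zeros. So $M\cdot C_j\ge0$.

- At a singular point, $\operatorname{div}v(o)=\lambda+\mu$. Each branch of $D$ through $o$ contributes one eigenvalue to the value of $v(h)/h$, and two branches contribute both. Hence $\gamma(o)\in\{0,\lambda,\mu,\lambda+\mu\}$. Lemma 2.2.1 and (11) give $M\cdot\Phi_{\rm diff}\ge0$. $\square$

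## 3. Proof of the Main Theorem

Assume from now on that the coefficients of $F$ are algebraically independent over $\mathbb Q$. A curve has such an equation as soon as it lies on none of the countably many hypersurfaces of the parameter space defined over $\mathbb Q$. By Lemma 1.3.1, $F$ is generic.

We first exclude algebraic curves. This fact is known ([SY96], [Xu96]). The proof below is the variational argument of Clemens, Xu and Voisin ([Cl86], [Xu96], [Vo96]), written with derivations of $\mathbb C$.

**3.1. Lemma.** *If $d\geq5$, every algebraic morphism $\mathbb C^*\to\mathbb P^2\setminus C$ is constant.*

*Proof.* Represent a nonconstant morphism by $g\in\mathbb C[z,z^{-1}]^3$ with $F(g)=cz^k$ and $c\ne0$. Replacing $g$ by $c^{-1/d}z^{-k}g(z^d)$, we may assume that $F(g)=1$. Put $\nu=g\times g'$, which is not identically zero.

We claim that, for $w\in\mathbb C[z,z^{-1}]^3$,
$$\nabla F(g)\cdot w=0\ \text{ and }\ \|w\|=O(\|g\|^2)\text{ on }\mathbb C^*\quad\Longrightarrow\quad\nu\cdot w=0.\tag{12}$$
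Indeed, both $zg'$ and $w$ are orthogonal to $\nabla F(g)$. So $zg'\times w=h\,\nabla F(g)$, where $h$ is holomorphic on $\mathbb C^*$ and $h=O(\|g\|^{4-d})$. As $\|g\|$ is bounded below, $h$ is constant. As $\|g\|$ is unbounded, $h=0$. This proves (12).

For each form $G$ of degree $d$, there is a derivation of the field $\mathbb C$ taking the coefficients of $F$ to those of $G$. We choose it to depend linearly on $G$. Applying it to the coefficients of $g$ gives $w_G\in\mathbb C[z,z^{-1}]^3$ with
$$G(g)+\nabla F(g)\cdot w_G=0.$$
Moreover $\|w_G\|=O(\|g\|)$, because $w_G$ involves only powers of $z$ that occur in $g$.

Extend $G\mapsto\nu\cdot w_G$ linearly to forms with coefficients in $\mathbb C(z)$. For a monomial $N$ of degree $d-1$, apply (12) to $g_iw_{x_jN}-g_jw_{x_iN}$. It shows that our linear map kills $(g_ix_j-g_jx_i)N$. These forms span all the forms of degree $d$ vanishing at $g$. So there is $\varphi\in\mathbb C(z)$ with
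$$\nu\cdot w_G=\varphi\,G(g)\quad\text{for all }G.$$

Finally, apply (12) to $w_{x_iF_j}+g_i\mathbf e_j$, where $\mathbf e_j$ is the $j$-th basis vector and $g_i\ne0$. We obtain $\nu=-\varphi\nabla F(g)$. Since $\nu\cdot g=0$ and $\nabla F(g)\cdot g=d$, it follows that $\varphi=0$. Then $\nu=0$, a contradiction. $\square$

Now let $d\ge15$. It suffices to bound uniformly, in the Fubini–Study metric, the derivatives at $0$ of all holomorphic maps from the unit disc to $\mathbb P^2\setminus C$. The Kobayashi distance then dominates a positive multiple of the Fubini–Study distance, which gives both assertions of the theorem.

**Reduction to a dense entire curve.** Suppose that there is no such bound. Brody's lemma [Bro78] then says that a sequence of these discs, suitably reparametrised, converges to a nonconstant map $\mathbb C\to\mathbb P^2$ with bounded derivative. As in [Gr77], Hurwitz's theorem shows that this map either lies in $C$ or avoids $C$. It avoids $C$, since $C$ has genus at least two.

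Lift the map to $\mathbb C^3\setminus\{0\}$, and divide the lift by a holomorphic $d$-th root of its composite with $F$. We obtain $f:\mathbb C\to S$. The Laplacian of $\log\|f\|$ is bounded, so $T_f(r)=O(r^2)$.

Suppose that $[f]$ lies in an irreducible algebraic curve. This curve meets $C$. By uniformisation, its normalisation with the points over $C$ removed is $\mathbb C$ or $\mathbb C^*$, contrary to Lemma 3.1. Hence $[f]$ is Zariski dense.

**The foliated surface.** Let $\bar S=\{F(x_0,x_1,x_2)=x_3^d\}\subset\mathbb P^3$, a finite cover of $\mathbb P^2$. Consider the map
$$g=([f:1],[f']):\mathbb C\to\bar S\times\mathbb P^2,$$
extended holomorphically across the zeros of $f'$. By Theorem 1.4.1, $([f],[f'])$ lies in a proper subvariety of the irreducible threefold $\{\nabla F\cdot p=0\}\subset\mathbb P^2\times\mathbb P^2$. The Zariski closure of $g(\mathbb C)$ is therefore a surface, generically finite over $\bar S$.

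Let $Y$ be a desingularisation of this surface, and lift $g$ to $Y$. Denote by $A$ and $B$ the pullbacks to $Y$ of $\mathcal O_{\mathbb P^3}(1)$ and $\mathcal O_{\mathbb P^2}(1)$ from the two factors.

Consider the vector of twisted 1-forms $\eta=(x_3\,\mathrm dx_i-x_i\,\mathrm dx_3)_{i=0,1,2}$. By Euler's formula, $\nabla F\cdot\eta=0$ on $\bar S$. Also $\nabla F\cdot p=0$ on $Y$, and $\nabla F$ vanishes nowhere on $Y$. So the equation
$$p\times\eta=\theta\,\nabla F$$
defines a holomorphic section
$$\theta\in H^0(Y,\Omega^1_Y\otimes L),\qquad L=B-(d-3)A .$$
At a general point of $Y$ the values of $\eta$ fill a plane, so $\theta\neq0$. Along $g$ we have $p=f'$ and $\eta=f'\,\mathrm dz$, so $g^*\theta=0$. By Seidenberg's theorem, we may choose $Y$ so that the foliation defined by $\theta$ has reduced singularities.

**The contradiction.** Jensen's formula and (1) give
$$\Phi_r(c_1(A))=T_f(r)+O(1),\qquad\Phi_r(c_1(B))\le T_f(r)+O(\log r).\tag{13}$$
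The bundle $A$ is big, so some multiple of it is the sum of an ample divisor and an effective divisor. By the first inequality in (9), the functions $T_g$ and $T_f$ are then comparable. Hence (8) holds, and the current $\Phi$ satisfies $A\cdot\Phi>0$.

By (13), $B\cdot\Phi\le A\cdot\Phi$. Therefore
$$L\cdot\Phi\le(4-d)\,A\cdot\Phi<0 .$$
This contradicts Theorem 2.3.1, and the Main Theorem is proved. $\square$

## References

[Bro78] Brody R. *Compact manifolds and hyperbolicity.* Trans. Amer. Math. Soc. **235** (1978), 213–219.

[Br99] Brunella M. *Courbes entières et feuilletages holomorphes.* Enseign. Math. **45** (1999), 195–216.

[Br00] Brunella M. *Birational geometry of foliations.* IMPA, 2000.

[Cl86] Clemens H. *Curves on generic hypersurfaces.* Ann. Sci. École Norm. Sup. **19** (1986), 629–636.

[DEG00] Demailly J.-P., El Goul J. *Hyperbolicity of generic surfaces of high degree in projective 3-space.* Amer. J. Math. **122** (2000), 515–546.

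[EG03] El Goul J. *Logarithmic jets and hyperbolicity.* Osaka J. Math. **40** (2003), 469–491; arXiv:math/0102128.

[Gr77] Green M. *The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\mathbb P_n$, and related results.* Proc. Amer. Math. Soc. **66** (1977), 109–113.

[GHX26] Guo B., Hou L., Xie S.-Y. *Entire curves on surfaces of log general type.* arXiv:2612.24584.

[Ha64] Hayman W. K. *Meromorphic functions.* Clarendon Press, Oxford, 1964.

[HHMX26] Hou L., Huynh D. T., Merker J., Xie S.-Y. *Vanishing of invariant 2-jet differentials and improved hyperbolicity degree bounds in dimension two.* arXiv:2603.14881.

[Ko70] Kobayashi S. *Hyperbolic manifolds and holomorphic mappings.* Marcel Dekker, New York, 1970.

[Mc98] McQuillan M. *Diophantine approximations and foliations.* Publ. Math. IHÉS **87** (1998), 121–174.

[Ro09] Rousseau E. *Logarithmic vector fields and hyperbolicity.* Nagoya Math. J. **195** (2009), 21–40.

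[Se68] Seidenberg A. *Reduction of singularities of the differential equation $A\,dy=B\,dx$.* Amer. J. Math. **90** (1968), 248–269.

[Si74] Siu Y.-T. *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents.* Invent. Math. **27** (1974), 53–156.

[SY96] Siu Y.-T., Yeung S.-K. *Hyperbolicity of the complement of a generic smooth curve of high degree in the complex projective plane.* Invent. Math. **124** (1996), 573–618.

[Vo96] Voisin C. *On a conjecture of Clemens on rational curves on hypersurfaces.* J. Differential Geom. **44** (1996), 200–213.

[Xu96] Xu G. *On the complement of a generic curve in the projective plane.* Amer. J. Math. **118** (1996), 611–620.
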